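\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\numberwithin{equation}{section}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\bx}[1]{\Box_{#1}}
\newcommand{\qq}[1]{\ulcorner #1\urcorner}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Len}{\mathrm{LengthOf}}

\title{Parametric Bounded L\"ob's Theorem\\ with a Logarithmic Threshold and Linear Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
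Critch's parametric bounded L\"ob theorem requires a proof budget exceeding $\Ee(O(\lg k))$, where $\Ee$ measures the cost of verifying a proof inside the proof system. We remove $\Ee$ from this condition: a budget of $O(\lg k)$ suffices however fast $\Ee$ grows, and this order is optimal. We then prove that $\Ee$ is linear for a Hilbert calculus for Peano Arithmetic with abbreviations. In this calculus L\"ob's rule has overhead $\Theta(L)$ on proofs of length $L$, which answers a question of Levine up to a constant factor. Moreover, the finite consistency statement $\Con(n)$ needs $\Omega(n)$ characters to prove, and every theorem of G\"odel--L\"ob logic has a bounded analog with linear budgets. As an application we find, up to constant factors, how the budgets of fair agents must depend on their opponents' size to secure cooperation in the Prisoner's Dilemma.
\end{abstract}

\section{Background and Overview}

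\subsection{Bounded Agents and L\"ob's Theorem}

In the open-source Prisoner's Dilemma, two programs read each other's code and then choose to cooperate or defect. The program $\mathrm{FairBot}_k$ cooperates exactly when it finds a proof, of at most $k$ characters, that its opponent cooperates with it. Write $\bx{n}\phi$ for the statement that $\phi$ has a proof of at most $n$ characters. If $p(k)$ says that $\mathrm{FairBot}_k$ cooperates with itself, then the code shows that $\bx{k}p(k)\to p(k)$.

This resembles the hypothesis of L\"ob's theorem \cite{Lob}, by which $\vdash\Box P\to P$ implies $\vdash P$. Critch \cite{Critch16,Critch19} supplied the bounded version that is needed:
\[
\vdash\forall k\,\bigl(\bx{f(k)}p(k)\to p(k)\bigr)\quad\Longrightarrow\quad\vdash\forall k>\hat k\ p(k)\ \text{ for some }\hat k,
\]
provided that $f$ dominates $\Ee(O(\lg k))$. Here $\Ee(n)$ is the cost of proving $\bx n\phi$ when it is true. If $\Ee$ is a polynomial of degree $d$, the condition asks for a budget beyond $(\lg k)^d$. If $\Ee$ is exponential, it excludes even FairBot.

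\subsection{Results}

Our first result holds for every proof system that is admissible in the sense of Section~\ref{sec:props}. Informally:

\begin{theorem*}[Logarithmic threshold]
The implication above holds as soon as $f(k)$ is provably at least a constant times the length of the sentence $p(k)$. That length is $O(\lg k)$. No bound on the growth of $\Ee$ is needed.
\end{theorem*}

This says nothing about the size of $\hat k$ or the length of the resulting proof. Ideally no values of $k$ would be lost, and the conclusion would cost about as much to prove as the hypothesis. We obtain both for the calculus $S_0$ of Section~\ref{sec:system}. Write $\vdash_n\phi$ when $\phi$ has a proof of at most $n$ characters.

\begin{theorem*}[Linear overhead]
In $S_0$ there are constants $c,C$ such that, whenever $N\ge CL$,
\[
\vdash_L\forall k\ge K\,\bigl(\bx{N+c|p(k)|}\,p(k)\to p(k)\bigr)\quad\Longrightarrow\quad\vdash_{CL}\forall k\ge K\ p(k).
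\]
Also, $\vdash_L\Box P\to P$ implies $\vdash_{CL}P$ for every sentence $P$.
\end{theorem*}

These are Theorems~\ref{thm:log} and~\ref{thm:lin}. Proposition~\ref{prop:sharp} shows that the bounds are optimal up to constant factors. Theorem~\ref{thm:gl} extends the linear bound from L\"ob's theorem to the whole provability logic $\GL$, and Theorem~\ref{thm:coop} gives the consequences for cooperation.

There are two main ideas. First, we apply L\"ob's argument to a single sentence of the form ``$p(k)$ for all large $k$'', with a threshold that is enormous but has a short description. The cost $\Ee$ is then paid once and does not grow with $k$. Second, a computation of $T$ steps can be certified in $O(T)$ characters, although a reference to an intermediate result costs about $\lg T$ characters. The certificate advances by about $\lg T$ steps per line.

\subsection{Comparison to Previous Work}

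FairBot and its unbounded analysis are due to Barasz et al.~\cite{Barasz}. Critch, Dennis and Russell \cite{CDR} state bounded L\"ob with a logarithmic threshold under the \emph{assumption} that $\Ee$ is linear. Duclaux et al.~\cite[Appendix B]{Duclaux} replace that assumption by a proved polynomial bound, which suffices for the budgets they use. Levine \cite[Problem MAIS-O1]{Levine} asks for the least overhead of L\"ob's rule, and for the growth of FairBot's cooperation threshold. We know of no earlier linear bound. Bounded analogs of all theorems of $\GL$ were suggested in \cite{Critch16} and requested in \cite[Open Problem 7]{CDR}.

The special case $P=\bot$ concerns the statement $\Con(n)$ that no contradiction has a proof of length at most $n$. Friedman and Pudl\'ak proved that $\Con(n)$ requires proofs of length $n^{\varepsilon}$. Pudl\'ak \cite{Pudlak87} raised this to $\Omega(n/\log^2n)$ in a calculus with Rosser's C-rule; see \cite[Section 3.1]{PudlakSurvey}. We obtain $\Omega(n)$ in $S_0$, which is a different calculus.

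Several of our tools are borrowed. The fixed point in Section~\ref{sec:lob} is the bounded self-referential sentence of Friedman, Pudl\'ak and Critch. Tabulating logarithmically long pieces of a computation is the ``Four Russians'' method \cite{ADKF}, applied to Turing machines in \cite{HPV}. The modal argument for Theorem~\ref{thm:gl} follows the pattern of Shamkanov's circular proofs \cite{Shamkanov}.

\section{Fundamentals}

\subsection{Proof System}\label{sec:system}

We make precise a system of the kind proposed in \cite[Section 2.2]{Critch16}: Peano Arithmetic with binary numerals, and with lines that define and expand abbreviations.

The alphabet is finite, and $|\phi|$ is the number of characters in $\phi$. Expressions are stored in Polish notation, although we display them in the usual way. There are \emph{variables} $x_i$, \emph{parameters} $a_i$ and \emph{names} $\nu_i$. Each is written as a letter followed by a binary index, using two digits reserved for indices. Only variables can be quantified; parameters do the work of free variables, as in Gentzen's convention. Terms are built from $0$, variables and parameters using $+$, $\cdot$, the successor $\Ss$, and names, which act as unary function symbols. Formulas are built from equations using $\neg,\to,\forall$. A term is \emph{closed} if it contains neither variables nor parameters.

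An $S_0$-proof is a list of lines of the following kinds.
\begin{enumerate}
\item An instance of {\L}ukasiewicz's three propositional schemes or of induction, or one of the six usual axioms for $\Ss,+,\cdot$.
\item $\forall x\,\phi\to\phi[t/x]$, where $t$ contains no variables.
\item $s=t\to(\phi\to\phi')$, where $s,t$ contain no variables and $\phi'$ results from $\phi$ by replacing some occurrences of $s$ by $t$.
\item A consequence of earlier lines by Modus Ponens, or $\psi\to\forall x_i\,\phi$ inferred from an earlier line $\psi\to\phi[a_i/x_i]$, where $a_i$ does not occur in the conclusion.
\item A \emph{definition} $\nu:=u$, where $u$ is a string such that $u0$ is a closed term. The name $\nu$ must not have been defined earlier, and every name in $u$ must have been.
\item An \emph{expansion} $t=t'$, where $t'$ results from the term $t$ by replacing any number of occurrences of names, possibly none, by their previously given defining strings.
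\end{enumerate}
A proof proves its last line, which must be a formula without names. Its length is its number of characters.

If all defined names are written out and undefined ones are deleted, every formula line becomes a consequence of $\PA$. Conversely, a textbook Hilbert proof becomes an $S_0$-proof when free occurrences of $x_i$ are printed as $a_i$. So $S_0$ and $\PA$ prove the same sentences. Note that every closed term has the form $u0$, and can therefore be abbreviated as $\nu0$.

\subsection{Numerals and G\"odel Encoding}

We identify a word $w=w_1\cdots w_m$ over $\{1,2\}$ with the number $k=\sum_iw_i2^{i-1}$, and put $\lg k=m=\lfloor\log_2(k+1)\rfloor$. Let $\hat w$ be the string obtained from $w$ by substituting $\Ss{\cdot}\Ss\Ss0$ for $1$ and $\Ss\Ss{\cdot}\Ss\Ss0$ for $2$. These two prefixes act as $y\mapsto2y+1$ and $y\mapsto 2y+2$, so $\bar k=\hat w0$ is a numeral for $k$ of length $O(\lg k)$.

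Characters are coded by blocks over $\{1,2\}$ of one fixed length. The numeral $\qq\phi$ for the code of $\phi$ then has length $O(|\phi|)$. As usual, a theory quantifies over formulas through their codes and refers to computable functions through their graphs.

\subsection{Asymptotic Notation}

By $O(x)$ we mean at most a constant times $x+1$. Unless we say otherwise, the constant depends only on the proof system and on formulas and machines fixed in advance. Such constants are ordinary integers, also when an argument is carried out inside a theory. The constructions of Sections~\ref{sec:verif} and~\ref{sec:box} are explicit operations on strings, justified by induction and finite counting, so they can be carried out in $\PA$ as written.

\section{A Linear Verification Lemma}\label{sec:verif}

A \emph{checker} is a nondeterministic finite program with several stacks and a \emph{dictionary}, initially empty. Each stack holds a word over $\{1,2\}$ with its first letter on top. The inputs $x$ are the initial contents of some stacks, and the others start empty. An instruction may
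\begin{itemize}
\item push a letter, pop a specified letter, or test that a stack is empty;
\item \emph{store} the word on the first stack in the dictionary, or \emph{look up} that word.
\end{itemize}
A failed pop, test or look-up aborts the run. Checkers simulate multitape Turing machines with constant slowdown.

A run has \emph{cost at most $T$} if the input length and the number of steps are at most $T$, there are at most $T/\lg T$ dictionary instructions, and all stores precede all look-ups. Let $\Acc(x)$ be the natural formula saying that the checker has an accepting run on $x$.

\begin{lemma}[Linear Verification]\label{lem:verif}
For each checker, $\PA$ proves: if there is an accepting run on $x$ of cost at most $T$, then $\Acc(\bar x)$ has an $S_0$-proof of length $O(T)$.
\end{lemma}

\begin{proof}
Code the empty dictionary by $0$. Code the result of storing $w$ in $d$ by the term $\langle w,d\rangle=\Ss((w+d)\cdot(w+d)+w)$. Let $\In(w,d)$ say that $w$ is an entry of $d$, and let $\Tail(d,d')$ say that $d'$ arises from $d$ by zero or more stores. For each program state $q$, let $R_q(x;y;d)$ say that on input $x$ the checker can reach state $q$ with stacks $y$ and dictionary $d$.

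We begin with proofs, of constant total length, of
\begin{equation}\label{eq:tail}
\Tail(d,d),\qquad \Tail(\langle w,d\rangle,d')\to\Tail(d,d')\wedge\In(w,d'),
\end{equation}
and of the universal statements that describe the initial configuration, acceptance, and the effect of each instruction on the $R_q$. For example, popping a $1$ from the first stack is described by
\[
R_q(x;\hat1y_1,y_2,\dots;d)\to R_{q'}(x;y_1,y_2,\dots;d).
\]

Put $b=\max(1,\lfloor\delta\lg T\rfloor)$, where $\delta>0$ is chosen in Step 2. Cut the run into $O(T/\lg T)$ \emph{segments}, each consisting of one dictionary instruction or of at most $b$ other instructions. We will use $O(T/\lg T)$ names, so each can be written in $O(\lg T)$ characters. Call a line \emph{small} if it has $O(\lg T)$ characters. We can afford $O(T/\lg T)$ small lines.

\emph{Step 1: terms for stacks.} Write each word $w$ uniquely as $uv$, where $b$ divides the length of $v$ and $u$ has length in $[b,2b)$. If $w$ is shorter than $b$, take $u=w$ instead. Put
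\[
[w]=\hat u\,\nu_v\,0 .
\]
Here $\nu_v$ is the empty string if $v$ is empty. Otherwise it is a name, defined by $\nu_{Bv'}:=\hat B\,\nu_{v'}$ for a block $B$ of length $b$. We use one name for each word $v$, so equal stack contents have identical terms.

We need these terms only at the ends of segments. In a segment, $uv$ changes to $u'v$ with $u'$ shorter than $3b$. To recover the standard splitting, at most one block has to move between $u'$ and $v$. Thus $\hat u'\nu_v0$ and $[u'v]$ are related by one small expansion, and a segment needs at most one new name per stack. The inputs need $O(T/b)$ names.

\emph{Step 2: a table of segments.} A segment without dictionary instructions never reaches below $u$ on a stack whose part $v$ is nonempty. Its \emph{type} records its starting state, its instructions, the words $u_j$ on the stacks, and which of the $v_j$ are empty. There are $2^{O(b)}$ types; choose $\delta$ so that this is $O(\sqrt T)$. For each type that occurs, prove the universal closure of
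\[
R_q(x;\hat u_1y_1,\hat u_2y_2,\dots;d)\to R_{q'}(x;\hat u_1'y_1,\hat u_2'y_2,\dots;d),
\]
with $0$ in place of $y_j$ when $v_j$ is empty. This is a chain of at most $b$ single instructions and takes $O(b^2)$ characters. The whole table takes $O(\sqrt T\lg^2T)=O(T)$.

\emph{Step 3: the dictionary.} Let $w^1,\dots,w^h$ be the stored words. Put $d_0=0$, and let $d_i$ be an abbreviation for $\langle[w^i],d_{i-1}\rangle$. Using \eqref{eq:tail} for $i=h,h-1,\dots,1$, prove $\Tail(d_i,d_h)$ and $\In([w^i],d_h)$. Each $i$ takes $O(1)$ small lines.

\emph{Step 4: the run.} Prove the appropriate $R_q$ at the end of each segment in turn, writing inputs and stacks in the form $[w]$. An ordinary segment uses its table entry and the expansions from Step 1. A store uses the definition of $d_i$. A look-up takes place in the final dictionary $d_h$, and its word has the same term as some $w^i$, so the required fact was proved in Step 3. Each segment takes $O(1)$ small lines. We arrive at $\Acc([x])$.

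\emph{Step 5: writing out the input.} It remains to prove $\nu_v0=\hat v0$ for the part $v=B_m\cdots B_1$ of each input. Suppose $m\ge1$, and put $v^i=B_i\cdots B_1$. Halve the interval $(0,m]$ repeatedly to form a balanced binary tree. Give each interval a name:
\[
\mu_{(j-1,j]}:=\hat B_j\ \text{ at a leaf},\qquad \mu_{(i,j]}:=\mu_{(e,j]}\,\mu_{(i,e]}\ \text{ at a node split at }e.
\]
Working up from the leaves, prove $\mu_{(i,j]}\nu_{v^i}0=\nu_{v^j}0$ with $O(1)$ small lines per node. At the root this gives $\nu_v0=\mu_{(0,m]}0$.

Now repeatedly expand all non-leaf names on the right-hand side at once. After $r$ rounds there are at most $2^r$ names, and $\lceil\log_2m\rceil$ rounds reach the leaves. The lengths form a geometric series with sum $O(m\lg T)=O(T)$. One last expansion replaces the leaves by their blocks and gives $\nu_v0=\hat v0$. Substituting into $\Acc([x])$ costs $O(T)$.
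\end{proof}

\section{A Bounded Provability Predicate}\label{sec:box}

\subsection{Basic Properties of $\bx n$}\label{sec:props}

Let $S$ be a proof system for arithmetic, and let $\bx n(y)$ be a formula expressing that the formula with code $y$ has an $S$-proof of length at most $n$. We write $\bx n\phi$ for $\bx n(\qq\phi)$ and $\Box\phi$ for $\exists n\,\bx n\phi$. For $S_0$ we use the natural such formula and write $\Box^0_n$. The symbol $\vdash$ refers to $S$.

Call $S$ \emph{admissible} if it is sound, contains $\PA$, proves that $\bx n$ is monotone in $n$, and proves the following three properties. In each, the formulas and lengths are quantified inside $S$, and $c_0$ is a constant.

\begin{property}[Simulation]\label{p:sim}
$\Box^0_n\phi\to\bx{c_0n}\phi$.
\end{property}

\begin{property}[Implication Distribution]\label{p:mp}
$\bx m(\phi\to\psi)\wedge\bx n\phi\to\bx{c_0(m+n)}\psi$.
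\end{property}

\begin{property}[Inner Necessitation]\label{p:nec}
$\bx n\phi\to\bx{\Ee(n+|\phi|)}\bx{\bar n}\phi$, where $\Ee$ is a computable function that $S$ proves to be total, nondecreasing and at least the identity.
\end{property}

Property~\ref{p:sim} is our precise form of the requirement that $S$ have binary numerals and abbreviations. The other two are relaxed forms of the corresponding properties in \cite{Critch16}. Call $S$ \emph{linear} if it is admissible with $\Ee(n)$ a constant multiple of $n$.

The system $S_0$ has Property~\ref{p:mp}. Given two proofs, prefix the indices of all names by one digit in the first and by the other digit in the second. This at most doubles their lengths. Then concatenate them and append $\psi$. The same works after adding to $S_0$ any set of true sentences decided by a program that $\PA$ proves total. Such a system is admissible: Lemma~\ref{lem:verif} gives Property~\ref{p:nec}, with $\Ee$ determined by the time needed to check proofs.

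We will use two consequences of Properties~\ref{p:sim} and~\ref{p:mp} throughout. Both are provable in $S$.

\medskip\noindent\textbf{Routine steps.} Suppose a sentence follows from boundedly many premises and fixed theorems by boundedly many propositional, equality and quantifier inferences. The implication from the premises to the conclusion has an $S_0$-proof of length linear in the formulas involved. So the conclusion has an $S$-proof of length linear in those formulas and the proofs of the premises. We call such a step \emph{routine}.

\medskip\noindent\textbf{Linear-time facts.} Suppose that a fixed relation $\rho$ is, provably in $S$, the relation accepted by a machine running in linear time. By Lemma~\ref{lem:verif} and a routine step, each true instance $\rho(\bar x)$ has a proof of length $O(\sum_i\lg x_i)$. Examples are inequalities $cx\le y$ for fixed $c$, and statements that one formula is assembled from others in a fixed way. We call such instances \emph{linear-time facts}.

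\subsection{Linear Necessitation}

\begin{theorem}\label{thm:nec}
The system $S_0$ is linear.
\end{theorem}

\begin{proof}
We construct a checker for which $\PA$ proves the following two statements.
\begin{itemize}
\item[(i)] If it accepts $(y,n)$, then $\Box^0_n(y)$.
\item[(ii)] If $\Box^0_n(y)$, then it accepts $(y,n)$ with cost $O(n)$.
\end{itemize}
Property~\ref{p:nec} with linear $\Ee$ then follows from Lemma~\ref{lem:verif} and a routine step using (i).

The checker guesses a string $\pi$ of length at most $n$. It checks that $\pi$ is a list of well-formed lines whose last line has code $y$ and is a formula without names. An \emph{item} is a line of $\pi$ or a name defined in $\pi$. Its \emph{stamp} is the number of the line that it is, or that defines it.

\emph{Local checks.} For each line the checker guesses a justification and writes a list of \emph{prerequisites}, which are the items that must have appeared earlier. These are the premises of a rule, the names on the right of a definition, or the definitions used by an expansion. Axioms have none.

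Apart from Modus Ponens, checking a justification and writing its prerequisites takes time linear in the line, as we now verify. For schemes, guess the components and rebuild the line. To compute $\phi[t/x]$, scan $\phi$ with a stack that tracks the scope of $\forall x$. Comparing an identifier with $x$ takes time proportional to the length of that identifier. No capture test is needed in lines of kind 2, since $t$ has no variables, nor in induction, where only $0$ and $\Ss x$ are substituted. For kinds 3 and 6, scan the two sides in parallel and guess the replacements; in an expansion, both the name and its defining string are written in the line. The premise of a quantifier inference is determined by its conclusion and is no longer. For Modus Ponens, guess the minor premise; the time is linear in the major premise.

\emph{Global checks.} The checker then does the following.
\begin{enumerate}
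\item It stores the pair (stamp, item) for every item.
\item It guesses a table of pairs $(j,\beta)$, where $\beta$ is a list of items, and stores them with a mark distinguishing them from the pairs above.
\item For each table entry $(j,\beta)$ and each member of $\beta$, it guesses $j'\le j$ and looks up that member with stamp $j'$.
\item It cuts the prerequisites of line $i$ into consecutive \emph{batches}. For each batch it guesses $j<i$. It looks up a one-item batch as an item with stamp $j$, and any other batch $\beta$ as a table entry $(j,\beta)$.
\item It guesses a list of names, strictly increasing in length-lexicographic order, with as many entries as $\pi$ has definitions. It looks up each entry as an item, with a guessed stamp.
\end{enumerate}
Steps 3 and 4 ensure that every prerequisite occurs earlier than the line that needs it. Step 5 ensures that no name is defined twice. This proves (i).

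For (ii), take a proof of length at most $n$. Delete repeated lines and everything after the first occurrence of the conclusion. Let $q$ be the size of the alphabet, and put $b=\lfloor\frac12\log_qn\rfloor$. There are $O(\sqrt n)$ strings of length at most $b$, and at most $n/(b+1)$ lines are longer. So there are $O(n/\lg n)$ lines.

A major premise determines its conclusion, so each line serves as the major premise for at most one line. Hence the local checks take $O(n)$ steps, and the prerequisite lists have total length $O(n)$.

Cut each list greedily into batches that consist of one item or have length at most $b$. Two consecutive batches in a list together have length greater than $b$, so there are $O(n/\lg n)$ batches in all. Put each distinct batch of several items into the table once, with the largest stamp of its members. The table has $O(\sqrt n)$ entries and can be checked in $O(\sqrt n\lg^2n)$ steps.

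Altogether there are $O(n/\lg n)$ dictionary instructions. Each takes $O(\lg n)$ steps for its stamp, plus time linear in its item or batch. The run therefore has $O(n)$ steps, and all its stores come first. Its cost is $O(n)$.
\end{proof}

\section{Parametric Bounded L\"ob}\label{sec:lob}

Throughout this section $S$ is admissible. Critch's Parametric Diagonal Lemma \cite[Proposition 1]{Critch16} states that for every formula $F(z,\vec x)$ there is a formula $A(\vec x)$ with $\vdash\forall\vec x\,(A(\vec x)\leftrightarrow F(\qq A,\vec x))$. Apply it once to obtain a fixed formula $A(y,M)$ such that, writing
\[
\psi_{P,M}\ :=\ A(\qq P,\bar M)\to P,
\]
$S$ proves that for all $P$ and $M$,
\begin{equation}\label{eq:fix}
A(\qq P,M)\ \leftrightarrow\ |\psi_{P,M}|\le M\ \wedge\ \bx M\psi_{P,M}.
\end{equation}

\begin{lemma}\label{lem:core}
There is a constant $c_1\ge1$ such that, with $H(M)=c_1\Ee(2M)$,
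\[
\vdash\forall P\,\forall M\,\bigl(A(\qq P,M)\to\bx{H(M)}P\bigr).
\]
Consequently, if $\psi_{P,M}$ has length at most $M$ and a proof of length at most $M$, then $\vdash_{H(M)}P$.
\end{lemma}

\begin{proof}
Argue in $S$. Assume $A(\qq P,M)$ and write $\psi=\psi_{P,M}$. By \eqref{eq:fix} and Inner Necessitation, $\bx{\bar M}\psi$ has a proof of length at most $\Ee(2M)$. That $\psi$ is assembled from $P$ and $M$ as above, and has length at most $M$, is a linear-time fact with a proof of length $O(M)$. A routine step using \eqref{eq:fix} proves $A(\qq P,\bar M)$ in $O(\Ee(2M))$ characters. Combine this with the proof of $\psi$ by Implication Distribution to get a proof of $P$.

The last sentence of the lemma follows from \eqref{eq:fix} and the soundness of $S$.
\end{proof}

\subsection{The Logarithmic Threshold}

Let $p(k)$ be a formula whose free variables are exactly $k=(k_1,\dots,k_r)$, where $r\ge1$. Put $\ell_p(k)=|p(\bar k)|$. This is at least $\sum_i\lg k_i$, and for fixed $p$ it is $O(\sum_i\lg k_i)$. By $k\ge K$ we mean that every $k_i\ge K$.

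\begin{theorem}[Logarithmic threshold]\label{thm:log}
There is a constant $c$, depending only on $S$ and $r$, such that for all $p$ and $K$,
\[
\vdash\forall k\ge K\,\bigl(\bx{c\,\ell_p(k)}p(\bar k)\to p(k)\bigr)
\quad\Longrightarrow\quad
\vdash\forall k\ge\hat k\ p(k)\ \text{ for some }\hat k.
\]
\end{theorem}

By monotonicity, any budget $f(k)$ that is provably at least $c\,\ell_p(k)$ for large $k$ will also do.

\begin{proof}
Let $J(M)$ be the running time of a fixed machine that writes $H(M)$ in unary. Then $S$ proves that $J$ is total and that $J(M)\ge H(M)\ge M$. Define
\[
D(M,k)\ :\Longleftrightarrow\ J(M)\le\min_i\lg k_i .
\]
However fast $J$ grows, $D$ is decidable in linear time: run the machine while popping one letter of each $k_i$ per step. Put
\[
P_M\ :=\ \forall k\,\bigl(D(\bar M,k)\to p(k)\bigr).
\]

Argue in $S$, and assume $A(\qq{P_M},M)$ and $D(M,k)$. By \eqref{eq:fix} and Lemma~\ref{lem:core}, both $P_M$ and some proof of it have length at most
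\[
H(M)\le J(M)\le\lg k_1\le\ell_p(k).
\]
The linear-time fact $D(\bar M,\bar k)$ has a proof of length $O(\ell_p(k))$. Instantiating $P_M$ at $\bar k$ is routine, so $p(\bar k)$ has a proof of length at most $c\,\ell_p(k)$. This defines $c$, which does not depend on $p$ or $K$. If moreover $M\ge K$, then $k_i\ge\lg k_i\ge M\ge K$ for each $i$, and the hypothesis gives $p(k)$. We have shown
\begin{equation}\label{eq:unif}
\vdash\forall M\ge K\ \forall y\,\Bigl(y\text{ codes }P_M\ \wedge\ A(y,M)\ \to\ \forall k\,(D(M,k)\to p(k))\Bigr).
\end{equation}

From now on constants may depend on $p$, $K$ and the proof of \eqref{eq:unif}. For a particular $M\ge K$, instantiate \eqref{eq:unif} at $\bar M$ and $\qq{P_M}$, and supply the linear-time facts that $M\ge K$ and that $y$ codes $P_M$. This proves $\psi_{P_M,M}$ in $O(\lg M)$ characters, and that sentence also has length $O(\lg M)$. Fix $M$ large enough that both lengths are at most $M$. Lemma~\ref{lem:core} gives $\vdash P_M$. Finally, $S$ proves $D(\bar M,k)$ for all $k\ge\hat k:=2^{J(M)}$.
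\end{proof}

\noindent\emph{Note.} The lower bound on $f$ must be provable in $S$, a point raised in \cite{Levine}. For example, in $S_0$ let $p(k)$ be $\Con(k):=\neg\bx k(0=\Ss0)$. Let $f(k)=k$ if $\Con(k)$ holds and $f(k)=0$ otherwise. In truth $f(k)=k$ for all $k$, and $\forall k\,(\bx{f(k)}p(\bar k)\to p(k))$ is provable. But the conclusion would prove the consistency of $S_0$.

\subsection{Linear Overhead}

We say that a sentence is \emph{$L$-provable} if both it and some proof of it have length at most $L$. In $S_0$ this is the same as $\vdash_L$.

\begin{theorem}[Linear overhead]\label{thm:lin}
Let $S$ be linear, for example $S=S_0$. There are constants $c,C$ such that the following hold for all $L$ and all $N\ge CL$.
\begin{itemize}
\item[(a)] If $P$ is a sentence and $\bx{\bar N}P\to P$ or $\Box P\to P$ is $L$-provable, then $\vdash_{CL}P$.
\item[(b)] If $p$ has one free variable and $\forall k\ge\bar K\,\bigl(\bx{\bar N+c\,\ell_p(k)}p(\bar k)\to p(k)\bigr)$ is $L$-provable, then $\vdash_{CL}\forall k\ge\bar K\ p(k)$.
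\end{itemize}
\end{theorem}

\begin{proof}
(a) Here $H(M)=c_2M$ for a constant $c_2$. Put $M=tL$, with $t$ to be chosen, and suppose $N\ge c_2M$. In the bounded case, use Lemma~\ref{lem:core}, monotonicity and the linear-time fact $c_2M\le N$ to prove
\[
A(\qq P,\bar M)\to\bx{\bar N}P .
\]
This takes $O(L+\lg M)$ characters, since $\qq P$ and $\bar N$ are written in the hypothesis. In the unbounded case, prove $A(\qq P,\bar M)\to\Box P$ in the same way. A routine step with the hypothesis shows that $\psi_{P,M}$ is $c_3(L+\lg M)$-provable, where $c_3$ does not depend on $t$.

Choose $t$ so that $c_3(L+\lg(tL))\le tL$ for all $L\ge1$. By Lemma~\ref{lem:core}, $P$ has a proof of length at most $c_2tL$. Thus (a) holds with the constant $C_a=c_2t$.

(b) Let $P$ be $\forall k\ge\bar K\ p(k)$. Argue in $S$, with $p$, $K$ and a number $N'$ as variables. Suppose that $P$ is $N'$-provable and $k\ge K$. The linear-time fact $\bar k\ge\bar K$ has a proof of length $O(\lg k)$. A routine step therefore proves $p(\bar k)$ in at most $c(N'+\ell_p(k))$ characters, and this defines $c$. So we have one fixed theorem of $S$: for all $p,K,N',N$,
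\[
|P|\le N'\wedge cN'\le N\ \to\ \Bigl(\bx{N'}P\to\forall k\ge K\ \bx{N+c\,\ell_p(k)}p(\bar k)\Bigr).
\]
Put $N'=t'L$ and suppose $N\ge cN'$. Instantiate the fixed theorem, and supply as linear-time facts its two inequalities and the relation between $P$, $p$ and $K$. With the hypothesis, this shows that $\bx{\bar N'}P\to P$ is $L'$-provable, where $L'=O(L+\lg N')$. Choose $t'$ so that $C_aL'\le N'$ for all $L\ge1$. Part (a) gives $\vdash_{N'}P$. Take $C=\max(C_a,t',ct')$.
\end{proof}

\begin{corollary}\label{cor:con}
If $S$ is linear, every proof of $\Con(\bar N)$ has length $\Omega(N)$.
\end{corollary}

\begin{proof}
Given a proof of length $m$, the sentence $\bx{\bar N}(0=\Ss0)\to0=\Ss0$ is $L$-provable with $L=O(m+\lg N)$. Since $S$ is sound, Theorem~\ref{thm:lin}(a) forces $N<CL$.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(a)] Suppose the proofs of $S$ use $q$ letters, and each has one conclusion. For rational $0<\varepsilon<1/\log_2q$, Theorem~\ref{thm:log} fails with the budget $f(k)=\lfloor\varepsilon\lg k\rfloor$.
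\item[(b)] In $S_0$, for every $N$ there is a false sentence $P$ with $\vdash_{O(N)}\bx{\bar N}P\to P$.
\item[(c)] In $S_0$, let $F(L)$ be the largest length of a shortest proof of $P$, over all sentences with $\vdash_L\Box P\to P$. Then $F(L)=\Theta(L)$. For infinitely many $L$, the lower bound is witnessed by a sentence of length $O(\lg L)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By diagonalization, take $p$ containing $k$ free with $\vdash\forall k\,(p(k)\leftrightarrow\bx{f(k)}p(\bar k))$. This formula satisfies the hypothesis. Distinct values of $k$ give distinct sentences, which need distinct proofs. Hence $p(k)$ is true for only $O(q^{\varepsilon\lg X})=o(X)$ values $k\le X$, and by soundness the conclusion fails.

(b) Let $P$ be $\neg(t=t)$, with $t$ a closed term of length $N+1$. The linear-time fact $|P|>N$ refutes $\bx{\bar N}P$, since a proof contains its conclusion.

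(c) The upper bound is Theorem~\ref{thm:lin}(a). For the lower bound take $P$ to be $t=t$, with $|t|$ a small constant multiple of $L$. For the last claim take $P=\Con(\bar N)$, which is provable by checking finitely many strings. Its shortest proof has some length $m=\Omega(N)$, and $\Box P\to P$ has a proof of length $O(m)$, whereas $|P|=O(\lg N)$.
\end{proof}

\subsection{Bounded G\"odel--L\"ob Logic}

Build modal formulas from atoms and $\bot$ using $\to$ and $\Box$. An occurrence of a subformula is \emph{negative} if it lies in the antecedents of an odd number of implications, and \emph{positive} otherwise. Given numbers $n,C$ and an assignment of sentences to the atoms of $\theta$, translate each occurrence $\gamma$ in $\theta$ to a sentence $\gamma^*$. Read $\bot$ as $0=\Ss0$, negative boxes as $\bx n$, and positive boxes as $\bx{Cn}$. For example, L\"ob's axiom becomes
\[
\bx n(\bx{Cn}P\to P)\to\bx{Cn}P .
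\]

\begin{theorem}\label{thm:gl}
Let $S$ be linear and let $\theta$ be a theorem of $\GL$. There is a constant $C$ such that, whenever $1\le\ell\le n$ and the assigned sentences have length at most $\ell$, the sentence $\theta^*$ has a proof of length $O(\ell+\lg n)$. The constants depend only on $S$ and $\theta$.
\end{theorem}

\begin{proof}
We use the fact that $\GL$ is sound and complete for finite transitive irreflexive Kripke models \cite{Boolos}. Consider sequents $\Gamma\Rightarrow\Delta$ in which $\Gamma$ is a set of negative occurrences in $\theta$ and $\Delta$ is a set of positive ones. Call such a sequent \emph{valid} if $\GL$ proves $\bigwedge\Gamma\to\bigvee\Delta$. Let $P$ be the conjunction of $\bigwedge\Gamma^*\to\bigvee\Delta^*$ over the finitely many valid sequents. It suffices to give a short proof of $P$.

Put $M=tn$ and $L=\ell+\lg(Cn)$, where $t\le C$ will be chosen later. Then $|P|=O(L)$. We claim that for some constant $c_4\ge1$, if $|P|\le M$ and $C\ge c_4t$, then $\bx{\bar M}P\to P$ is $O(L)$-provable. Neither constant depends on $t$ or $C$.

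Decomposing an implication on either side of a valid sequent gives valid sequents, with the right polarities, from which the original follows propositionally. So we need only derive the conjuncts whose sequents consist of atoms, $\bot$ and boxed formulas. Those with $\bot$ on the left, or with one atom on both sides, are immediate.

In any other such sequent, let $\Box\gamma_1,\dots,\Box\gamma_s$ be the boxes on the left. Then for some $\Box\delta$ on the right, the sequent
\begin{equation}\label{eq:seq}
\Box\gamma_1,\gamma_1,\dots,\Box\gamma_s,\gamma_s\Rightarrow\delta
\end{equation}
is valid. Otherwise, take a rooted countermodel to \eqref{eq:seq} for each $\delta$. Place a new root below all of them, at which exactly the atoms on the left are true. The original sequent fails at that root, a contradiction.

Now argue in $S$. Suppose that $\bx MP$, and that $\bx n\gamma_i^*$ for each $i$. By Inner Necessitation, each sentence $\bx{\bar n}\gamma_i^*$ has a proof of length $O(M)$. Since \eqref{eq:seq} contributes a conjunct to $P$, a routine step proves $\delta^*$ in at most $c_4M\le Cn$ characters. Thus $(\Box\delta)^*$ holds, which gives the conjunct we wanted.

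This argument is a single theorem of $S$, in which $n,M,C$ and the codes of the sentences are variables. Instantiating it costs $O(L)$. The relations among those codes, and the inequalities $n\le M$, $|P|\le M$ and $c_4M\le Cn$ between the numerals involved, are linear-time facts of the same cost. This proves the claim.

Finally take $C=c_4t$. Since $L=O(n+\lg t)$, a sufficiently large constant $t$ ensures both $|P|\le M$ and the budget condition of Theorem~\ref{thm:lin}(a), for all $n\ge1$. That theorem proves $P$ in $O(L)$ characters.
\end{proof}

\section{Robust Cooperation of Bounded Agents}

Let $A_m$ and $B_n$ be families of agents. Let $\alpha(m,n)$ say that $A_m$ cooperates against $B_n$, and let $\beta(m,n)$ say that $B_n$ cooperates against $A_m$. We write both with one fixed formula for program execution, so that $m$ and $n$ occur a bounded number of times. As in \cite{Critch16}, an agent's code contains its parameter: provably, $\Len(A_m)\ge\lg m$ and $\Len(B_n)\ge\lg n$. The agents are \emph{$G$-fair} to each other if
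\begin{align*}
&\vdash\forall m,n\ \bigl(\bx{m+G(\Len(B_n))}\,\beta(\bar m,\bar n)\to\alpha(m,n)\bigr),\\
&\vdash\forall m,n\ \bigl(\bx{n+G(\Len(A_m))}\,\alpha(\bar m,\bar n)\to\beta(m,n)\bigr).
\end{align*}
FairBots are $0$-fair. The cooperation theorem of \cite{Critch16} requires $\Ee(O(\lg k))=o(k)$, and requires $G(\ell)$ to dominate $\Ee(O(\ell))$. Part (a) below drops the first condition and replaces the second by a linear one.

\begin{theorem}[Robust cooperation]\label{thm:coop}
For each admissible $S$ there is a constant $C$ with the following properties.
\begin{itemize}
\item[(a)] If $\vdash\forall\ell\ G(\ell)\ge C\ell$, then $G$-fair agents cooperate with each other for all sufficiently large $m,n$.
\item[(b)] If $S$ is linear and the two statements of $0$-fairness are $L_0$-provable, then the agents cooperate whenever
\[
\min(m,n)\ge C\bigl(L_0+\lg\max(m,n)\bigr).
\]
\end{itemize}
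\end{theorem}

\begin{proof}
Put $p=\alpha\wedge\beta$.

(a) Argue in $S$. If $p(\bar m,\bar n)$ has a proof of length at most $c\,\ell_p(m,n)$, then routine steps prove $\alpha(\bar m,\bar n)$ and $\beta(\bar m,\bar n)$ in at most $C(\lg m+\lg n)+C'$ characters. Here $C$ depends only on $S$, and $C'$ depends on the agents. For large $m$ this is at most
\[
m+C\lg n\le m+G(\Len(B_n)).
\]
For large $n$ it is likewise at most $n+G(\Len(A_m))$. Fairness gives $p(m,n)$. So Theorem~\ref{thm:log} applies with $r=2$, and soundness finishes the proof.

(b) Fix $m,n$, and put $P=p(\bar m,\bar n)$, $L=L_0+\lg m+\lg n$ and $N=tL$. For a constant $c_5$, it is a fixed theorem of $S$ that both conjuncts of an $N$-provable conjunction have proofs of length at most $c_5N$. Suppose $|P|\le N$ and $c_5N\le\min(m,n)$. Instantiate this theorem and the two fairness statements, and supply these inequalities and the syntactic relations as linear-time facts. This shows that $\bx{\bar N}P\to P$ is $O(L+\lg N)$-provable. For a large constant $t$ we have $|P|\le N$, and Theorem~\ref{thm:lin}(a) applies. The remaining condition $c_5N\le\min(m,n)$ follows from the hypothesis when $C\ge2c_5t$.
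\end{proof}

In particular, in $S_0$ two copies of $\mathrm{FairBot}_k$ cooperate as soon as $k$ exceeds a constant times the length of the proof of their fairness.

The dependence on the opponent is optimal in both parts. An $S_0$-proof about $B_n$ contains the numeral $\bar n$, so a FairBot whose budget is below $\lg n$ defects. The logarithmic term in (b) is therefore needed. When $\Len(B_n)=O(\lg n)$, the same observation shows that (a) fails for every $G(\ell)=o(\ell)$.

\section{Summary}

In every admissible system, bounded L\"ob's theorem needs only a budget proportional to the length of the statement, regardless of the cost of verifying proofs. For Peano Arithmetic with the abbreviations of Section~\ref{sec:system}, verification itself has linear cost. This gives linear bounds for L\"ob's rule, for the budgets in G\"odel--L\"ob logic, and for the onset of cooperation.

Two questions remain open. Our constants can be extracted from the proofs, but we have not computed them or found the best leading coefficients. Also, Theorem~\ref{thm:nec} uses features of the calculus, notably the expansion of several abbreviations in one line. We do not know whether L\"ob's rule has linear overhead in a Hilbert calculus without abbreviations.

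\end{document}
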